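\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\FF}{\mathbb F}

\begin{document}

\baselineskip=17pt

\title{A Short Proof of the Hanson--Petridis Estimate for Sumsets in the Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Hanson--Petridis estimate for a sumset $A+B$ contained in the roots of unity of a prime field by repeatedly differentiating the polynomial whose roots are the elements outside $A$.
\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime and, for a positive divisor $d$ of $p-1$, write $Z_d=\{z\in\FF_p:z^d=1\}$. This set is defined multiplicatively, so unless it is all of $\FF_p^\times$ one does not expect it to contain a sumset
\[A+B=\{a+b:a\in A,\ b\in B\}\]
with two large summands. The classical result in this direction is Vinogradov's estimate for double character sums \cite[Chapter V, Exercise 8]{Vinogradov}, which gives $|A||B|\leq p$ for any such sumset. Using Stepanov's method, Hanson and Petridis \cite[Theorem 1.2]{HP} obtained the following sharper bound. The purpose of this note is to give a simpler proof of it.

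\begin{Theorem}[Hanson--Petridis]\label{Main}
Let $p$ be a prime and let $d<p-1$ be a positive divisor of $p-1$. Any two sets $A,B\subseteq\FF_p$ with $A+B\subseteq Z_d\cup\{0\}$ satisfy
\[|A||B|\leq d+|B\cap(-A)|.\]
\end{Theorem}

We recall two of the consequences drawn in \cite{HP}. If $A+B=Z_d$, then $B\cap(-A)$ is empty and $|A||B|\geq d$, which gives the first.

\begin{Corollary}[Hanson--Petridis]
With $p$ and $d$ as above, if $A+B=Z_d$ then $|A||B|=d$.
\end{Corollary}

This was the starting point for Kalmynin's proof \cite{Kalmynin} of S\'ark\"ozy's conjecture that the quadratic residues are not a non-trivial sumset, and for the classification of all decompositions $Z_d=A+B$ with $d<p-1$ by Rudnev and Tyrrell \cite{RT}. The second consequence is the case $B=-A$.

\begin{Corollary}[Hanson--Petridis]\label{Clique}
With $p$ and $d$ as above, if $A-A\subseteq Z_d\cup\{0\}$ then $|A|^2-|A|\leq d$. Hence a clique in the Paley graph of prime order $p\equiv 1\pmod 4$ has at most $(1+\sqrt{2p-1})/2$ vertices.
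\end{Corollary}

Di Benedetto, Solymosi and White \cite{DSW} gave another proof of Corollary \ref{Clique}, by counting the directions determined by a Cartesian product. Cochrane \cite{Cochrane} has recently improved the clique bound to $O(p^{2/5})$.

The earlier proofs of Theorem \ref{Main} itself that we know of all follow the original. With $M=|A|$, one first finds weights $c_a$, from a Vandermonde system or by Lagrange interpolation, and forms
\begin{equation}\label{HPpoly}
-1+\sum_{a\in A}c_a(x+a)^{d+M-1}.
\end{equation}
One then expands at infinity to check that $M-1$ leading coefficients cancel and the next does not. Finally, one expands at each $b\in B$ and uses the identities for the weights again to find a root of high order. Versions of this argument appear in \cite[Section 2]{Kalmynin}, in \cite[Proposition 2.7]{CYY} and, most concisely, in \cite[Section 3.1]{Cochrane}. Luo \cite{Luo} recasts it in terms of shift operators.

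Our proof needs neither the weights nor the two expansions. We take the polynomial whose roots are the elements \emph{outside} $A$, and differentiate it until its degree is $d$. Before differentiation, its translate by any $b\in B$ is a multiple of $1+x^d+\cdots+x^{p-1-d}$, and so has a gap in its coefficients. Differentiation moves this gap down to just above the constant term, which is the same for every $b$. Subtracting that constant leaves a multiple root.

For example, take $p=13$, $d=6$, the Paley clique $A=\{0,1,4\}$, and $B=-A$. The polynomial of the complement of $A$ is
\[f(x)=(x^6+1)(x^4+5x^3+8x^2+7x+3).\]
Its $x^4$ coefficient is $1$ and its $x^5$ coefficient is $0$, so $f^{(4)}-4!$ has a double root at $0$. The translates $f(x+1)$ and $f(x+4)$ have the same shape, and indeed
\[f^{(4)}(x)-4!=9x^2(x-1)^2(x-4)^2.\]

The plan of counting roots of order $M$ or $M-1$ of a polynomial of degree $d$ belongs to Hanson and Petridis, and our polynomial turns out to be theirs up to normalisation (see the remark after the proof). The use of gaps in polynomials that split over a finite field goes back to R\'edei \cite{Redei}. Passing to the polynomial of the complementary set is a device used by Sz\H{o}nyi \cite{Szonyi} in the direction problem, and it also underlies \cite{DSW}. What we have not seen elsewhere is the construction of the auxiliary polynomial as a derivative, which makes its degree evident and yields its multiplicities from a single factorisation.

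\section{Proof of Theorem \ref{Main}}

\begin{proof}
We may assume that $A$ and $B$ are non-empty. Put $M=|A|$ and $n=p-M-d$. Then $n\geq 0$, because $M\leq|A+B|\leq d+1$ and $2d\leq p-1$. Let
\[f(x)=\prod_{c\in\FF_p\setminus A}(x-c),\qquad F(x)=f^{(n)}(x)-n!.\]
Since $f$ has degree $n+d<p$, the polynomial $F$ has degree exactly $d$.

Fix $b\in B$. The polynomial $f(x-b)$ vanishes on $\FF_p\setminus(A+b)$, so it is divisible by
\[\prod_{z\in\FF_p^\times\setminus Z_d}(x-z)=\frac{x^{p-1}-1}{x^d-1}=x^{p-1-d}+\left(x^{p-1-2d}+\cdots+1\right).\]
The quotient $g$ is monic of degree $d+1-M$, and $g(0)=f(-b)$. As $p-1-d=n+M-1$, we have
\[f(x-b)=x^{n+M-1}g(x)+\left(x^{p-1-2d}+\cdots+1\right)g(x).\]
The second summand is monic of degree $(p-1-2d)+(d+1-M)=n$, so its $n$th derivative is $n!$. Therefore
\[F(x-b)=\left(x^{n+M-1}g(x)\right)^{(n)}.\]
The right side is divisible by $x^{M-1}$. If $b\notin -A$, then $g(0)=f(-b)=0$, and it is divisible by $x^M$. Counting the roots $-b$ of $F$ with multiplicity, we obtain
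\[M|B|-|B\cap(-A)|\leq\deg F=d.\qedhere\]
\end{proof}

\noindent\emph{Remark.} The following comparison with \cite{HP} is not needed for the proof. Suppose $M\geq 2$. The weights in \eqref{HPpoly} are $c_a=\prod_{a'\in A\setminus\{a\}}(a-a')^{-1}$, and they sum to zero. Partial fractions give
\[f(x)=\sum_{a\in A}c_a\frac{x^p-x}{x-a}=\sum_{a\in A}c_a\left((x-a)^{p-1}-1\right)=\sum_{a\in A}c_a(x-a)^{p-1}.\]
Now $p$ is odd, $p-1-n=d+M-1$, and $(p-1)\cdots(p-n)=(-1)^n n!$ in $\FF_p$. Differentiating $n$ times therefore shows that $F(-x)/n!$ is the polynomial \eqref{HPpoly}.

\end{document}
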